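\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}\newcommand{\so}{\mathfrak{so}}
\newcommand{\dR}{\delta_{\mathrm R}}\newcommand{\dS}{\delta_{\mathrm S}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}

\title[Conformal symmetry breaking for irreducible bundles]
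{Conformal symmetry breaking operators for irreducible vector bundles on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the conformally covariant differential operators from any
irreducible homogeneous vector bundle on $S^n$ to any such bundle on
$S^{n-1}$, for all $n\ge3$ and all conformal weights. Their space has dimension
$0$, $1$ or $2$. The dimension is a sum of two terms: one is given by the
branching law for $\so(n)\downarrow\so(n-1)$, and the other by the positions of
the two bundles in Bernstein--Gelfand--Gelfand sequences. In every case we
construct a basis in flat coordinates. This extends the theorem of Kobayashi,
Kubo and Pevzner on differential forms to all tensor and spinor bundles, and
determines all sporadic symmetry breaking operators between principal series
of $O(n+1,1)$ and $O(n,1)$.
\end{abstract}

\maketitle

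\section{Introduction}

Let $n\ge3$. The group $G=\Spin_0(n+1,1)$ acts conformally on $S^n=G/P$, and its
subgroup $G'=\Spin_0(n,1)$ preserves the equator $S^{n-1}=G'/P'$. Irreducible
representations $V$ of $\Spin(n)$ and $W$ of $\Spin(n-1)$, together with
$\lambda,\nu\in\C$, determine homogeneous vector bundles on the two spheres.
Their smooth sections form the unnormalized principal series
\[
I(V,\lambda)=\mathrm{Ind}_P^G(V\boxtimes\C_\lambda),\qquad
J(W,\nu)=\mathrm{Ind}_{P'}^{G'}(W\boxtimes\C_\nu).
\]
We use the conventions of \cite{KKP}, in which $i$-forms correspond to
$(V,\lambda)=(\bigwedge^i\C^n,i)$. A $G'$-equivariant differential operator from
$I(V,\lambda)$ to $J(W,\nu)$ is called a \emph{differential symmetry breaking
operator}. We consider the following problems.

\begin{prob}\label{A}
Compute $\dim\Diff_{G'}(I(V,\lambda),J(W,\nu))$ for all $V,W,\lambda,\nu$.
\end{prob}
\begin{prob}\label{B}
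Give a basis of this space.
\end{prob}

The scalar case is due to Juhl \cite{Juhl}, and Kobayashi, \O rsted, Somberg and
Sou\v cek \cite{KOSS} treated scalars and spinors by the F-method. For
differential forms, both problems were solved by Kobayashi, Kubo and Pevzner
\cite{KKP}, and independently by Fischmann, Juhl and Somberg \cite{FJS}. For
general representations of $O(n)$ and $O(n-1)$, Kobayashi and Speh
\cite[Chap.~3]{KS} proved that operators exist if $W$ occurs in $V$ and
$\nu-\lambda\in\N$ has the right parity. They also showed that if $W$ does not
occur in $V$, then every symmetry breaking operator is differential. Such
operators are called \emph{sporadic}.

For $n=3$, P\'erez-Vald\'es \cite{PV1,PV2,PV3} solved both problems when $V$ has
highest weight $\sigma_1\in\N$ and $W$ has weight $\tau_1\in\Z$ with
$|\tau_1|\ge\sigma_1$. The case $|\tau_1|<\sigma_1$, $\sigma_1\ge2$, is listed as
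open in \cite{PV3}. Kobayashi \cite{K26} has recently shown that branching
multiplicities for orthogonal pairs are constant on regions defined by
interleaving conditions on infinitesimal characters. Conditions of this kind
appear below, although we do not use that theorem.

We solve Problems \ref{A} and \ref{B} with no restriction on the parameters.
Put $r=\lfloor n/2\rfloor$ and $r'=\lfloor (n-1)/2\rfloor$, and let
$\sigma=(\sigma_1,\dots,\sigma_r)$ and $\tau=(\tau_1,\dots,\tau_{r'})$ be the
highest weights of $V^\vee$ and $W^\vee$. We encode $(V,\lambda)$ and $(W,\nu)$
by the \emph{parameters}
\begin{align*}
\xi&=(\xi_0,\dots,\xi_r),&\xi_0&=\tfrac n2-\lambda,&\xi_i&=\sigma_i+\tfrac n2-i,\\
\eta&=(\eta_0,\dots,\eta_{r'}),&\eta_0&=\tfrac{n-1}2-\nu,&\eta_i&=\tau_i+\tfrac{n-1}2-i.
\end{align*}
They are the infinitesimal characters for $\g=\so(n+2,\C)$ and
$\g'=\so(n+1,\C)$ of the Verma modules dual to $I(V,\lambda)$ and $J(W,\nu)$.

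Call $\xi$ \emph{integral} if $\xi_0-\xi_1\in\Z$, and \emph{regular} if it is
orthogonal to no root. A regular integral $\xi$ is the infinitesimal character
of an irreducible finite-dimensional $\g$-module $F(\xi)$. Its \emph{degree}
$\ell(\xi)$ is the number of negative entries in the list
\[
\xi_0-\xi_i,\ \ \xi_0+\xi_i\quad(1\le i\le r),\qquad\text{and $\xi_0$ if $n$ is odd}.
\]
Thus $I(V,\lambda)$ stands in place $\ell(\xi)$ of a
Bernstein--Gelfand--Gelfand (BGG) sequence, which is the de Rham complex when
$F(\xi)$ is trivial. We define $F'(\eta)$ and $\ell(\eta)$ in the same way, with
$n-1$ in place of $n$.

We say that $\xi$ and $\eta$ are \emph{nested} if both are regular integral and
$F'(\eta)$ occurs in $F(\xi)$. By the classical branching law, this means that
all $\xi_i-\eta_j$ lie in $\Z+\frac12$ and that the decreasing rearrangements
$(p_i)$ of $(|\xi_i|)$ and $(q_j)$ of $(|\eta_j|)$ satisfy
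\begin{equation}\label{chain}
p_0>q_0>p_1>q_1>\cdots.
\end{equation}
Consider the two conditions
\begin{itemize}
\item[(R)] $\nu-\lambda\in\N$ and $\Hom_{\Spin(n-1)}(V,W)\ne\{0\}$;
\item[(S)] $\xi$ and $\eta$ are nested, and $\ell(\eta)=\ell(\xi)+1$.
\end{itemize}
Let $\dR$ be $1$ if (R) holds and $0$ otherwise, and define $\dS$ likewise.
Here is the answer to Problem \ref{A}.

\begin{thm}\label{main}
Let $n\ge3$. For all $V,W,\lambda,\nu$,
\begin{equation}\label{formula}
\dim\Diff_{G'}(I(V,\lambda),J(W,\nu))=\dR+\dS .
\end{equation}
Moreover, the following three conditions are equivalent:
\begin{enumerate}
\item[(i)] the dimension is two;
\item[(ii)] \emph{(S)} holds and $\ell(\xi)=r'$;
\item[(iii)] $\Hom_{\Spin(n-1)}(V,W)\ne\{0\}$, and the following inequalities
hold, all differences being integers:
\begin{align*}
&\sigma_r\ \ge\ \nu-r\ \ge\ r+1-\lambda\ \ge\ |\tau_r|+1&&\text{if } n=2r+1,\\
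&\tau_{r-1}\ \ge\ r-\lambda\ \ge\ \nu-r+1\ \ge\ |\sigma_r|+1&&\text{if } n=2r.
\end{align*}
\end{enumerate}
\end{thm}

A jump to multiplicity two was found by Kobayashi and Pevzner
\cite[Sect.~9]{KP2} for Rankin--Cohen brackets, which correspond to $n=2$.
Nested pairs also underlie the conjectural diagrams of Kobayashi and Speh
\cite{KS} for symmetry breaking between irreducible representations.

\begin{example}
Let $n=3$, $\sigma_1\in\N$ and $\tau_1\in\Z$. If $|\tau_1|>\sigma_1$, then (S)
says that $\lambda,\nu\in\Z$, $\lambda\le1-|\tau_1|$ and $|\nu-1|\le\sigma_1$.
This is the condition found in \cite{PV3}. If $|\tau_1|\le\sigma_1$, operators
exist exactly when $\nu-\lambda\in\N$. The dimension is then two if
$\lambda,\nu\in\Z$ and $\sigma_1\ge\nu-1\ge2-\lambda\ge|\tau_1|+1$, and one
otherwise.
\end{example}

For Problem \ref{B} we use flat coordinates
$\R^n\supset\R^{n-1}=\{x_n=0\}$. Assume (R) and put $a=\nu-\lambda$. Let
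$X_{ij}=E_{ji}-E_{ij}\in\so(n)$ act on $V$, and set
\[
C=-\sum_{i<j<n}X_{ij}^2,\qquad \Xi=\sum_{i<n}\zeta_iX_{in},\qquad
Q=\sum_{i<n}\zeta_i^2 .
\]
The Casimir element $C$ of $\so(n-1)$ is diagonalizable on $V$, and acts on $W$
by a scalar $c_W$. Take $u_{-1}=0$ and $0\ne u_0\in\Hom_{\Spin(n-1)}(V,W)$, and
define $\Hom(V,W)$-valued polynomials by
\begin{gather}
u_s=(2u_{s-1}\Xi+Qu_{s-2})\bigl(s(2\nu-n+1-s)+c_W-C\bigr)^{-1}
\qquad(s\ge1),\label{rec}\\
\psi_\nu(\zeta)=\sum_{s=0}^a u_s(\zeta_1,\dots,\zeta_{n-1})\,
\frac{\zeta_n^{a-s}}{(a-s)!}.\notag
\end{gather}
For fixed $V,W,a$, the coefficients of $\psi_\nu$ are rational in $\nu$. Let
$\gamma(\nu)$ be their monic least common denominator, and put
\[
\D_{\xi,\eta}=\mathrm{Rest}_{x_n=0}\circ(\gamma(\nu)\psi_\nu)
\Bigl(\frac{\partial}{\partial x}\Bigr).
\]
For trivial $V$ and $W$, \eqref{rec} is the recursion for the coefficients of the
Gegenbauer polynomial, and $\D_{\xi,\eta}$ is Juhl's operator.

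We write $d$ and $d'$ for the BGG operators on $S^n$ and $S^{n-1}$ between
bundles of consecutive degrees. Each one used below is the $s$-th derivative,
for the appropriate $s$, followed by an equivariant projection that is unique
up to a scalar (see Section \ref{sec:structure}).

\begin{thm}\label{basis}
The following operators extend to the spheres and form a basis of
$\Diff_{G'}(I(V,\lambda),J(W,\nu))$.
\begin{itemize}
\item[] \emph{Case 1.} \emph{(R)} holds and \emph{(S)} fails: the operator
$\D_{\xi,\eta}$.
\item[] \emph{Case 2.} \emph{(S)} holds and $\ell(\xi)\ne\frac n2-1$: the operators
$d'\circ\D_{\xi,\eta^\flat}$, where $\eta^\flat$ runs over the parameters with
$F'(\eta^\flat)=F'(\eta)$ and $\ell(\eta^\flat)=\ell(\xi)$. There are two of
these if $\ell(\xi)=\frac{n-1}2$, and one otherwise.
\item[] \emph{Case 3.} \emph{(S)} holds and $\ell(\xi)=\frac n2-1$: the operators
$\D_{\xi^\pm,\eta}\circ d$, where $\xi^\pm$ are the two parameters of degree
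$\frac n2$ with $F(\xi^\pm)=F(\xi)$.
\end{itemize}
\end{thm}

Finally, we turn to the disconnected groups of \cite{KKP,KS}. Let $V$ and $W$ be
irreducible representations of $O(n)$ and $O(n-1)$. Let $I(V,\lambda)_\alpha$ and
$J(W,\nu)_{\alpha'}$ be the principal series of $O(n+1,1)$ and $O(n,1)$, where
$\alpha,\alpha'\in\Z/2\Z$ are the characters of the factor $O(1)$ of the Levi
subgroups. If $V$ is irreducible under $SO(n)$, we call it \emph{positive} or
\emph{negative} according as its Young diagram has fewer or more than $n/2$
rows, and similarly for $W$. Tensoring with $\det$ reverses this sign.

\begin{thm}\label{disc}
Let $m$ be the number \eqref{formula} for irreducible constituents of
$V|_{SO(n)}$ and $W|_{SO(n-1)}$. The space
$\Diff_{O(n,1)}(I(V,\lambda)_\alpha,J(W,\nu)_{\alpha'})$ is zero unless
$\nu-\lambda\in\N$ and $\nu-\lambda\equiv\alpha'-\alpha \bmod 2$. In that case its
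dimension is
\[
\begin{cases}
m&\text{if $V|_{SO(n)}$ or $W|_{SO(n-1)}$ is reducible},\\
\min(m,1)&\text{if both are irreducible and the signs agree},\\
\max(m-1,0)&\text{if both are irreducible and the signs differ}.
\end{cases}
\]
\end{thm}

For exterior powers this gives the six cases of \cite[Thm.~2.8]{KKP}, in which
the dimension is at most one. That bound fails for general bundles in every
dimension $n\ge3$. Indeed, with the right parity, the dimension is two for
\begin{align*}
(\sigma,\tau,\lambda,\nu)&=((2^r),(2^{r-1},1),r-1,r+2)&&(n=2r+1),\\
(\sigma,\tau,\lambda,\nu)&=((2^{r-1},1),(2^{r-1}),r-2,r+1)&&(n=2r).
\end{align*}
The localness theorem \cite[Thm.~3.6]{KS} recalled above now yields the
classification of sporadic operators.

\begin{cor}
If $\Hom_{O(n-1)}(V,W)=\{0\}$, then the space of all continuous
$O(n,1)$-homomorphisms from $I(V,\lambda)_\alpha$ to $J(W,\nu)_{\alpha'}$ has the
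dimension given in Theorem \ref{disc}. This dimension is at most one.
\end{cor}

We do not treat nonlocal operators when $W$ occurs in $V$, and we do not
evaluate the normalizing polynomial $\gamma(\nu)$ in closed form.

The proof does not solve the differential equations of the F-method. It uses
the fact that one of $\g$ and $\g'$ is of type $B$, where the relevant regular
integral Verma modules have length at most two. After a reduction in
Section \ref{sec:verma}, we apply this to $\g$ for odd $n$ (Section
\ref{sec:odd}) and to $\g'$ for even $n$ (Section \ref{sec:even}). Theorems
\ref{basis} and \ref{disc} are proved in Sections \ref{sec:basis} and
\ref{sec:disc}.

\medskip\noindent
Notation: $\N=\{0,1,2,\dots\}$ and $\N_+=\N\setminus\{0\}$.

\section{Symmetry breaking operators and generalized Verma modules}
\label{sec:verma}

In this section we restate Problem \ref{A} in terms of Lie algebra homology and
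settle it for all parameters outside a countable set.

\subsection{Duality and filtration}

Write $\g=\n_-+\lv+\n_+$ and $\mathfrak p=\lv+\n_+$, where $\lv=\C H+\so(n,\C)$.
As in \cite[Sect.~2.1]{KKP}, choose bases $N_i^\pm$ of $\n_\pm$ with
$[H,N_i^\pm]=\pm N_i^\pm$ and $[N_i^+,N_j^-]=X_{ij}-\delta_{ij}H$. The
corresponding subalgebras of $\g'$ carry a prime, and $\n'_\pm$ is spanned by the
$N_i^\pm$ with $i<n$. Put
\[
E(\xi)=V^\vee\boxtimes\C_{-\lambda},\qquad
M(\xi)=U(\g)\otimes_{U(\mathfrak p)}E(\xi),
\]
and define $E'(\eta)$ and $M'(\eta)$ from $(W,\nu)$ in the same way. Since $P'$ is
connected, the duality theorem \cite[Thm.~2.9]{KP1} gives
\begin{equation}\label{duality}
\Diff_{G'}(I(V,\lambda),J(W,\nu))\simeq\Hom_{\g'}(M'(\eta),M(\xi)).
\end{equation}
This isomorphism is compatible with composition. We denote the dimension of
either side by $m(\xi,\eta)$.

Setting $\zeta_i=N_i^-$, we identify $M(\xi)$ with
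$\C[\zeta_1,\dots,\zeta_n]\otimes V^\vee$. The commutation relations give
(cf.\ \cite[Sect.~4.4]{KKP})
\begin{equation}\label{action}
N_i^+=\Bigl(\lambda+\sum_{j=1}^n\zeta_j\partial_j\Bigr)\partial_i
-\frac12\zeta_i\sum_{j=1}^n\partial_j^2+\sum_{j=1}^nX_{ij}\partial_j,
\end{equation}
where $\partial_j=\partial/\partial\zeta_j$ and $X_{ij}$ acts on $V^\vee$. The
right side of \eqref{duality} consists of the $\so(n-1)$-maps
$\psi\colon W^\vee\to M(\xi)$ that are homogeneous of degree $\nu-\lambda$ and are
killed by $N_i^+$ for $i<n$. The transpose of $\psi$ is the symbol of the
corresponding operator.

Write $\eta\prec\xi$ when (R) holds. By the classical branching law,
$\eta\prec\xi$ means
\begin{equation}\label{prec}
\xi_i-\eta_i\in\Z+\tfrac12\ \ (0\le i\le r'),\qquad \xi_0>\eta_0,\qquad
|\xi_1|>|\eta_1|>|\xi_2|>\cdots.
\end{equation}
By \eqref{action}, the elements of degree at most $b$ in $\zeta_n$ form a
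$\g'$-submodule of $M(\xi)$, and the $b$-th graded piece is induced from
$V^\vee\boxtimes\C_{-\lambda-b}$. Thus $M(\xi)$ has an increasing filtration whose
quotients are the $M'(\eta')$ with $\eta'\prec\xi$, each occurring once; see also
\cite{KOSS}.

It follows that $M(\xi)$ is a direct sum of components, one for each generalized
infinitesimal character of $\g'$. We denote by $X$ the component for the
character of $\eta$. It belongs to the parabolic category
$\mathcal O^{\mathfrak p'}$, and it has a finite \emph{Verma flag}, that is, a
filtration with quotients of the form $M'(\eta')$. We write $(Z:M'(\eta'))$ for
multiplicities in a Verma flag of a module $Z$. Clearly
$m(\xi,\eta)=\dim\Hom_{\g'}(M'(\eta),X)$.

\subsection{Homology}

Choose an anti-involution of $\g$ that fixes a Cartan subalgebra of $\lv$
pointwise and does the same for $\g'$ and $\lv'$. For skew-symmetric matrices with
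the standard Cartan subalgebras, one may take
$-\mathrm{Ad}(\mathrm{diag}(1,-1,1,\dots))$. Let $Z^\star$ be the dual of a module
$Z$, graded by the eigenvalues of $H$ and twisted by this anti-involution. All
our modules are $\lv'$-semisimple with finite-dimensional $H$-eigenspaces. On
them $\star$ is exact, commutes with restriction to $\g'$, and fixes the simple
highest weight modules.

Let $h_j(Z)$ be the multiplicity of $E'(\eta)$ in $H_j(\n'_-,Z)$. The
$\lv'$-module $Z^{\n'_+}$ is the $\star$-dual of $Z^\star/\n'_-Z^\star$, so
\begin{equation}\label{homh0}
\dim\Hom_{\g'}(M'(\eta),Z)=h_0(Z^\star).
\end{equation}
The module $M(\xi)$ is free over $U(\n'_-)$ on $\C[\zeta_n]\otimes V^\vee$. Hence
\begin{equation}\label{free}
h_0(M(\xi))=\dR,\qquad H_j(\n'_-,M(\xi))=0\quad(j>0).
\end{equation}

\subsection{Structure of the generalized Verma modules}\label{sec:structure}

We state the results of this subsection for $\g$. They apply to $\g'$ with $n-1$
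in place of $n$. The roots of $\n_+$ are $e_0\pm e_i$ $(1\le i\le r)$, together
with $e_0$ if $n$ is odd.

The parameters with the infinitesimal character of a given finite-dimensional
irreducible module $F$ have degrees $0,\dots,n$. Each degree occurs once, except
that $n/2$ occurs twice for even $n$. For a parameter of degree $k$,
\begin{equation}\label{first}
\xi_0=p_k\ \ (k<\tfrac n2),\qquad \xi_0=\pm p_k\ \ (k=\tfrac n2),\qquad
\xi_0=-p_{n-k}\ \ (k>\tfrac n2).
\end{equation}

\begin{fact}[\cite{Ko,L}; see {\cite[Chaps.~5, 9]{H}}]\label{bgg}
Let $\xi$ and $\xi'$ run over the parameters attached to $F$.
\begin{enumerate}
\item $H_j(\n_-,F)\simeq\bigoplus_{\ell(\xi)=j}E(\xi)$.
\item The modules $\bigoplus_{\ell(\xi)=j}M(\xi)$ form a resolution of $F$, and
every component $M(\xi')\to M(\xi)$ of its differential is nonzero.
\item If $\Hom_\g(M(\xi'),M(\xi))\ne0$, then $\xi'=\xi$ or $\ell(\xi')>\ell(\xi)$.
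\end{enumerate}
\end{fact}

The components in (2) correspond to the BGG operators $d$, of order
$s=\xi_0-\xi'_0$. Except in the step from degree $\frac{n-1}2$ to
$\frac{n+1}2$, the parameters $\xi$ and $\xi'$ are related by the reflection in a
root $e_0\pm e_i$. The two highest weights for $\so(n)$ then differ by $\pm se_i$.
This weight has multiplicity one in $S^s(\C^n)$, so $\so(n)$-equivariance
determines the symbol of $d$ up to a scalar. The exceptional step is not used in
Theorem \ref{basis}.

For an $\lv$-integral weight $\mu$, put $\chi(\mu)=0$ if $\mu$ is singular for
$\lv$. Otherwise put $\chi(\mu)=\det(w)\ch M(w\mu)$, where $w$ is the element of
the Weyl group of $\lv$ that makes $\mu$ dominant for $\lv$.

\begin{fact}[Jantzen \cite{J}]\label{jantzen}
The module $M(\xi)$ has a decreasing filtration $(M^i)_{i\ge0}$ in which $M^1$ is
the maximal proper submodule and
\[
\sum_{i\ge1}\ch M^i=\sum_\beta\chi(s_\beta\xi).
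\]
Here $\beta$ runs over the roots of $\n_+$ with
$\langle\xi,\beta^\vee\rangle\in\N_+$.
\end{fact}

The following consequence is well known; we recall its proof.

\begin{lem}\label{typeB}
\emph{(1)} The module $M(\xi)$ is simple in each of the following cases:
$2\xi_0\notin\Z$; $n$ is even and $\xi$ is not integral; $n$ is odd and $\xi$ is
integral and singular.

\emph{(2)} Let $n$ be odd. Let $M_0,\dots,M_n$ be the modules attached to $F$,
indexed by degree, with simple quotients $L_0=F,\dots,L_n$, and put $L_{n+1}=0$.
Then there are exact sequences
\begin{equation}\label{ses}
0\to L_{j+1}\to M_j\to L_j\to0\qquad(0\le j\le n).
\end{equation}
\end{lem}

\begin{proof}
(1) In the first two cases Jantzen's sum is empty. In the third, $\xi_0=0$ or
$\xi_0=\pm\xi_j$ for some $j\ge1$. Every $s_\beta\xi$ in the sum is then singular
for $\lv$, except for $\beta=e_0$ and $\beta=e_0+e_j$ when $\xi_0=\xi_j$. These two
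terms cancel.

(2) The $n-j$ roots in the sum for $M_j$ contribute $\pm\ch M_i$, once for each
$i>j$. The Weyl group element that produces the parameter of degree $i$ has
length $i$, so the sign is $(-1)^{i-j-1}$. By descending induction on $j$, the sum
$\ch M_{j+1}-\ch M_{j+2}+\cdots$ equals $\ch L_{j+1}$. Hence the maximal proper
submodule of $M_j$ is $L_{j+1}$.
\end{proof}

\subsection{Reduction to regular integral parameters}

\begin{lem}\label{lower}
\emph{(1)} Suppose that $M(\xi)$ is simple, or that all $M'(\eta')$ with the
infinitesimal character of $\eta$ are simple. Then $m(\xi,\eta)=\dR$.

\emph{(2)} For all parameters, $m(\xi,\eta)\ge\dR$.
\end{lem}

\begin{proof}
(1) In the first case $M(\xi)^\star\simeq M(\xi)$, and we apply \eqref{homh0} and
\eqref{free}. In the second, $X^\star$ has a Verma flag with the same quotients as
$X$. Since these are free over $U(\n'_-)$, $h_0$ is additive along the flag. So
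$h_0(X^\star)=(X:M'(\eta))=\dR$.

(2) Replace $(\lambda,\nu)$ by $(\lambda+t,\nu+t)$. This does not change $\dR$, and
by (1) and Lemma \ref{typeB} equality holds for generic $t$. By \eqref{action},
$m$ is the dimension of the kernel of a matrix whose entries are affine in $t$.
It can only increase at special values of $t$.
\end{proof}

\begin{prop}\label{reduction}
Formula \eqref{formula} holds, except possibly in the following cases:
\begin{enumerate}
\item[(a)] $n$ is odd and $\xi$ is regular integral;
\item[(b)] $n$ is even, $\eta$ is regular integral, and $\xi$ is integral.
\end{enumerate}
\end{prop}

\begin{proof}
Outside these cases $\dS=0$. If $\xi_0-\eta_0$ or $\xi_1-\eta_1$ is not in
$\Z+\frac12$, then $E'(\eta)$ does not occur in $M(\xi)$, and $m(\xi,\eta)=\dR=0$.

Otherwise $\xi$ is integral if and only if $\eta$ is. If neither is integral,
apply Lemma \ref{typeB}(1) to whichever of $\g$, $\g'$ is of type $D$. If both are
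integral, the parameter for the algebra of type $B$ is singular, and we apply the
lemma to that algebra. Integrality and singularity depend only on the
infinitesimal character, so Lemma \ref{lower}(1) gives $m(\xi,\eta)=\dR$.
\end{proof}

\subsection{Nested parameters}

\begin{lem}\label{nested}
Let $\xi$ and $\eta$ be nested, with $k=\ell(\xi)$ and $j=\ell(\eta)$.
\begin{enumerate}
\item $\eta_0<\xi_0$ if and only if $j\ge k$.
\item If $j=k$, then $\eta\prec\xi$.
\item If $j=k+1$, then $\eta\prec\xi$ if and only if $k=r'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{chain} and \eqref{first}. Put $k^*=\min(k,n-k)$ and
$j^*=\min(j,n-1-j)$, so that $|\xi_0|=p_{k^*}$ and $|\eta_0|=q_{j^*}$. The last
condition of \eqref{prec} holds exactly when these two numbers are neighbours in
\eqref{chain}, that is, when $j^*\in\{k^*-1,k^*\}$. This is always so for $j=k$.
For $j=k+1$, the difference $j^*-k^*$ is $1$, $0$, $-1$ or $-2$ according as
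$2k\le n-3$, $2k=n-2$, $2k=n-1$ or $2k\ge n$.
\end{proof}

Once \eqref{formula} is known, part (3) gives the equivalence of (i) and (ii) in
Theorem \ref{main}. By \eqref{first}, condition (ii) says that the congruences
for nestedness hold and that \eqref{chain} reads
\begin{align*}
&\xi_1>\eta_1>\cdots>\xi_r>-\eta_0>\xi_0>|\eta_r|&&(n=2r+1),\\
&\xi_1>\eta_1>\cdots>\eta_{r-1}>\xi_0>-\eta_0>|\xi_r|&&(n=2r).
\end{align*}
This is condition (iii). So it remains to prove \eqref{formula} in cases (a) and
(b).

\section{Proof of Theorem \ref{main} for odd $n$}\label{sec:odd}

Let $n$ be odd, and let $\xi$ be regular integral of degree $k$. We use Lemma
\ref{typeB}(2) with $F=F(\xi)$, so that $M(\xi)=M_k$.

The restriction of $F$ to $\g'$ is multiplicity-free. By Fact \ref{bgg}(1) for
$\g'$, the number $h_j(F)$ is therefore $1$ if $\xi,\eta$ are nested and
$\ell(\eta)=j$, and is $0$ otherwise. In particular $h_{k+1}(F)=\dS$.

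By \eqref{free} and \eqref{ses}, we have $h_i(L_{j+1})=h_{i+1}(L_j)$ for $i\ge1$.
Hence
\[
h_1(L_j)=h_{j+1}(F)\qquad(0\le j\le n+1).
\]
The end of the long exact homology sequence of \eqref{ses} for $j=k$ now gives
\[
h_0(L_k)+h_0(L_{k+1})=h_0(M_k)+h_1(L_k)=\dR+\dS .
\]
The dual sequence $0\to L_k\to M_k^\star\to L_{k+1}\to0$ gives
\[
h_0(M_k^\star)=h_0(L_k)+h_0(L_{k+1})-e,\qquad 0\le e\le h_1(L_{k+1})=h_{k+2}(F),
\]
where $e$ is the multiplicity of $E'(\eta)$ in the image of the connecting map.
By \eqref{homh0}, we obtain $m(\xi,\eta)=\dR+\dS-e$.

If $e\ne0$, then $\ell(\eta)=k+2$. Thus $\dS=0$ and $m(\xi,\eta)<\dR$, contrary to
Lemma \ref{lower}(2). So $e=0$, and \eqref{formula} holds in case (a). \qed

\section{Proof of Theorem \ref{main} for even $n$}\label{sec:even}

Let $n$ be even and $\xi$ integral. We shall decompose the $\g'$-module $X$ into
indecomposable summands.

For an irreducible finite-dimensional $\g'$-module $F'$, let
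$\eta^0,\dots,\eta^{n-1}$ be its parameters, indexed by degree. In this section
$M_j=M'(\eta^j)$, and $L_j$ is its simple quotient. Lemma \ref{typeB}(2) applies
to these modules, and shows that
\begin{equation}\label{homs}
\dim\Hom(M_j,M_i)=\begin{cases}1&\text{if } j\in\{i,i+1\},\\0&\text{otherwise.}\end{cases}
\end{equation}
The resolution $M_\bullet\to F'$ defines, for each $\g'$-module $Z$, a complex
\[
\mathcal C^\bullet(Z)=\Hom_{\g'}(M_\bullet,Z^\star).
\]
On modules with a Verma flag, $\mathcal C^j$ is exact and
$\dim\mathcal C^j(Z)=(Z:M_j)$.

\subsection{A cohomology computation}

\begin{prop}\label{zuck}
Let $0\le j\le n-2$. Then $H^j(\mathcal C^\bullet(M(\xi)))$ is one-dimensional if
$\xi$ is regular of degree $j$ and $F'$ occurs in $F(\xi)$. Otherwise it is zero.
\end{prop}

\begin{proof}
Let $K\simeq\Spin(n+1)$ and $K_0\subset K$ be compact connected groups with
complexified Lie algebras $\g'$ and $\lv'$. Since $\xi$ is integral,
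$Z=M(\xi)^\star$ is a $(\g,K_0)$-module. Let $\Gamma^j$ be the right derived
Zuckerman functors from $(\g,K_0)$-modules to $(\g,K)$-modules. We use three
standard properties \cite[Chap.~6]{V}, \cite{KV}:
\begin{itemize}
\item $\Hom_K(F',\Gamma^jZ)\simeq\Ext^j_{\g',K_0}(F',Z)$;
\item $\Gamma^jZ$ has the same infinitesimal character as $Z$;
\item for every $(\g,K)$-module $F$ there is a spectral sequence
\begin{equation}\label{ss}
E_2^{i,j}=\Ext^i_{\g,K}(F,\Gamma^jZ)\ \Longrightarrow\ \Ext^{i+j}_{\g,K_0}(F,Z).
\end{equation}
\end{itemize}

By Shapiro's lemma,
$\Ext^i_{\g',K_0}(M_j,Z)=\Hom_{\lv'}(E'(\eta^j),H^i(\n'_+,Z))$. This vanishes for
$i>0$, by the dual of \eqref{free}. The resolution $M_\bullet$ therefore computes
$\Ext_{\g',K_0}(F',Z)$, and
\begin{equation}\label{Ktypes}
\Hom_K(F',\Gamma^jZ)\simeq H^j(\mathcal C^\bullet(M(\xi))).
\end{equation}

Let $j\le n-2$. We claim that $\Gamma^jZ$ is finite-dimensional. By
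\eqref{Ktypes}, a $K$-type $F'$ occurs in it at most once, and only if
$\eta^j\prec\xi$. The largest coordinate $q_0$ of the infinitesimal character of
$F'$ equals $\eta^0_0$ if $j=0$, and equals $\eta_1^j$ if $1\le j\le n-2$. So
\eqref{prec} gives $q_0<\max(\xi_0,\xi_1)$. Only finitely many $F'$ satisfy this
inequality, which proves the claim.

Consequently $\Gamma^jZ=0$ if $\xi$ is singular. If $\xi$ is regular, then
$\Gamma^jZ$ is a sum of $c_j$ copies of $F=F(\xi)$, and it remains to compute
$c_j$. Relative Lie algebra cohomology with coefficients in a nontrivial
irreducible finite-dimensional module vanishes. Hence
\[
\Ext^i_{\g,K}(F,F)=H^i(\g,K;\C)=H^i(S^{n+1},\C).
\]
In \eqref{ss} we thus have $E_2^{i,j}=0$ for $j\le n-2$ and $1\le i\le n$. It
follows that
\[
c_j=\dim\Ext^j_{\g,K_0}(F,Z)\qquad(j\le n-2).
\]

The module $Z$ is coinduced from the $(\lv+\n_-)$-module $E(\xi)$. By Shapiro's
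lemma and the Hochschild--Serre spectral sequence, $\Ext_{\g,K_0}(F,Z)$ is the
abutment of
\[
\Ext^i_{\lv,K_0}(H_b(\n_-,F),E(\xi)).
\]
For an irreducible finite-dimensional $(\lv,K_0)$-module $E$, the group
$\Ext^i_{\lv,K_0}(E,E(\xi))$ is zero unless $E\simeq E(\xi)$. In that case it is
$H^i(\lv,K_0;\C)=H^i(S^{n-1},\C)$. By Fact \ref{bgg}(1), only the row
$b=\ell(\xi)$ is nonzero, and so
\[
c_j=\dim H^{j-\ell(\xi)}(S^{n-1},\C).
\]
As $j\le n-2$, this is $1$ for $j=\ell(\xi)$ and $0$ otherwise. The proposition
now follows from \eqref{Ktypes} and the multiplicity-freeness of $F|_{\g'}$.
\end{proof}

\subsection{Decomposition of $X$}

Now let $\eta$ be regular integral and take $F'=F'(\eta)$. For $1\le j\le n-1$,
let $P_j$ be the projective cover of $L_j$ in $\mathcal O^{\mathfrak p'}$. BGG
reciprocity \cite[Chap.~9]{H} and \eqref{ses} give a nonsplit exact sequence
\[
0\to M_{j-1}\to P_j\to M_j\to0 .
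\]
It shows that $\Ext^1(M_j,M_{j-1})$ is a quotient of $\mathrm{End}(M_{j-1})=\C$.
So $P_j$ is the only nonsplit extension of these two modules.

By a theorem of Irving \cite{I}, the projective cover of a simple module in the
socle of a generalized Verma module is self-dual. Since $L_j\subset M_{j-1}$, we
have $P_j\simeq P_j^\star$, and $P_j$ is also injective. This has two
consequences:
\begin{equation}\label{proj}
\dim\Hom(M_i,P_j)=(P_j:M_i),\qquad H^\bullet(\mathcal C^\bullet(P_j))=0 .
\end{equation}
For the second, injectivity shows that the cohomology is $\Hom(L_0,P_j)$ in
degree zero and vanishes in other degrees. This space is zero because $P_j$ has
socle $L_j$.

Write $X=X_{\rm pr}\oplus Y$, where $X_{\rm pr}$ is a direct sum of modules $P_j$
with $j\ge1$ and $Y$ has no such summand.

\begin{prop}\label{decomp}
The module $Y$ is a multiplicity-free direct sum of modules $M_j$. For
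$j\le n-2$, the summand $M_j$ occurs if and only if $\xi,\eta$ are nested and
$j=\ell(\xi)$.
\end{prop}

\begin{proof}
As a direct summand of $X$, the module $Y$ has a multiplicity-free Verma flag. We
may arrange it as $0=Y_{-1}\subset Y_0\subset\cdots\subset Y_{n-1}=Y$, with
$Y_j/Y_{j-1}$ equal to $M_j$ or $0$. A subquotient that is both projective and
injective is isomorphic to a direct summand. So $Y_{j+1}/Y_{j-1}$ is not
$P_{j+1}$, and it is therefore the direct sum of its Verma quotients.

The maps $Y\hookleftarrow Y_{j+1}\twoheadrightarrow Y_{j+1}/Y_{j-1}$ induce
isomorphisms on $\mathcal C^j$ and on $\mathcal C^{j+1}$. The differential of
$\mathcal C^\bullet(M_i)$ vanishes, since this complex is concentrated in degree
$i$. Hence the differential of $\mathcal C^\bullet(Y)$ vanishes. With
\eqref{proj} we obtain
\[
(Y:M_j)=\dim H^j(\mathcal C^\bullet(X))=\dim H^j(\mathcal C^\bullet(M(\xi))).
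\]
Proposition \ref{zuck} now gives the stated multiplicities for $j\le n-2$.

It remains to split a sequence $0\to M_k\to Y\to M_{n-1}\to0$ with
$k=\ell(\xi)\le n-2$. For $k=n-2$ this was done above, so let $k<n-2$. The module
$M_{n-1}$ occurs in the flag of $X$, so $\Hom(M_{n-1},X)\ne0$ by Lemma
\ref{lower}(2). It does not occur in the flag of $X_{\rm pr}$, so
$\Hom(M_{n-1},X_{\rm pr})=0$ by \eqref{proj}. Also $\Hom(M_{n-1},M_k)=0$ by
\eqref{homs}. There is thus a map $M_{n-1}\to Y$ whose composite with
$Y\to M_{n-1}$ is a nonzero scalar, and the sequence splits.
\end{proof}

Let $j=\ell(\eta)$. By \eqref{homs}, \eqref{proj} and Proposition \ref{decomp},
\[
m(\xi,\eta)=\dim\Hom(M_j,X)=(X:M_j)+(Y:M_{j-1})=\dR+\dS,
\]
where $(Y:M_{-1})=0$. This settles case (b), and Theorem \ref{main} is proved.
\qed

\section{Construction of differential symmetry breaking operators}
\label{sec:basis}

We first construct $\D_{\xi,\eta}$, and then compose it with BGG operators.

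\subsection{The operators $\D_{\xi,\eta}$}

We obtain \eqref{rec} from the Casimir equation for $\g'$. This is a familiar way
to construct invariant operators; see for instance \cite{CGS}.

\begin{prop}\label{family}
If $\eta\prec\xi$, then $\D_{\xi,\eta}$ defines a nonzero differential symmetry
breaking operator.
\end{prop}

\begin{proof}
Fix $V$, $W$ and $a=\nu-\lambda$. By Lemma \ref{lower}(2), for every $\nu$ the
space \eqref{duality} contains a nonzero element. Write it as
\[
\psi=\sum_{s=0}^av_s\,\frac{\zeta_n^{a-s}}{(a-s)!},\qquad
v_s\in\Hom_{\so(n-1)}\bigl(W^\vee,\mathrm{Pol}^s[\zeta_1,\dots,\zeta_{n-1}]\otimes V^\vee\bigr).
\]
Put $\Delta'=\sum_{i<n}\partial_i^2$. The Casimir element of $\so(n-1)$ acts on
$\mathrm{Pol}^s$ as $s(s+n-3)-Q\Delta'$, and on the image of $v_s$ as $c_W$.
Expanding its action on the tensor product gives
\[
2\sum_{i,j<n}\zeta_i\partial_jX_{ij}\,v_s=\bigl(c_W-C-s(s+n-3)+Q\Delta'\bigr)v_s,
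\]
where $C$ and $X_{ij}$ act on $V^\vee$. By \eqref{action}, the equation
$2\sum_{i<n}\zeta_iN_i^+\psi=0$ therefore reads
\[
\bigl(s(2\nu-n+1-s)+c_W-C\bigr)v_s+2\Xi v_{s-1}-Qv_{s-2}=0 .
\]
Transposition changes the sign of $\Xi$ and turns this into \eqref{rec}.

For all but finitely many $\nu$, the matrices inverted in \eqref{rec} for
$1\le s\le a$ are nonsingular. Then $\psi$ is determined by $v_0$, which lies in a
one-dimensional space, so the transpose of $\psi$ is a nonzero multiple of
$\psi_\nu$. By continuity, $\gamma(\nu)\psi_\nu$ defines an element of
\eqref{duality} for every $\nu$. It is nonzero at the roots of $\gamma$ because
$\gamma$ is the least common denominator, and elsewhere because $u_0\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}

Case 1 follows from Theorem \ref{main} and Proposition \ref{family}. Assume (S),
and put $k=\ell(\xi)$. The operators $\D_{\xi,\eta^\flat}$ and $\D_{\xi^\pm,\eta}$
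are defined, by Lemma \ref{nested}(2). By Theorem \ref{main}, in each of Cases 2
and 3 the number of listed operators is $m(\xi,\eta)$. So it suffices to prove
linear independence.

\emph{Case 2.} Let $\varphi\colon M'(\eta^\flat)\to X$ be the nonzero map
corresponding to $\D_{\xi,\eta^\flat}$. Fix a Verma flag of $X$, and take the first
step of it that contains the image of $\varphi$. Passing to the quotient at that
step, we get a nonzero map $M'(\eta^\flat)\to M'(\eta')$ with $\eta'\prec\xi$.

The parameters $\xi$ and $\eta'$ are nested, so
$\ell(\eta')\ge k=\ell(\eta^\flat)$ by Lemma \ref{nested}(1). Fact \ref{bgg}(3)
forces $\eta'=\eta^\flat$, and the map is an isomorphism. Hence $\varphi$ is
injective, and its image meets the preceding step of the flag trivially. If
there are two parameters $\eta^\flat$, they belong to different steps, so the two
images intersect trivially. Composing with the nonzero maps
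$M'(\eta)\to M'(\eta^\flat)$ of Fact \ref{bgg}(2) therefore gives linearly
independent elements of \eqref{duality}.

\emph{Case 3.} Let $\xi''$ be the parameter of degree $k+2$ attached to $F(\xi)$.
The sequence
\[
M(\xi'')\to M(\xi^+)\oplus M(\xi^-)\to M(\xi)
\]
is exact. Lemma \ref{nested}(1) gives $\eta_0>\xi''_0$. The eigenvalue
$\eta_0-\frac{n-1}2$ of $H$ on $E'(\eta)$ thus exceeds every eigenvalue on
$M(\xi'')$, the largest being $\xi_0''-\frac n2$. So no nonzero map from
$M'(\eta)$ has its image in the kernel of the second arrow, and
\[
\Hom_{\g'}(M'(\eta),M(\xi^+))\oplus\Hom_{\g'}(M'(\eta),M(\xi^-))
\longrightarrow\Hom_{\g'}(M'(\eta),M(\xi))
\]
is injective. This is the required independence. \qed

\section{Symmetry breaking operators for the disconnected group $O(n,1)$}
\label{sec:disc}

In this section we prove Theorem \ref{disc}. Conditions (R) and (S) are unchanged
when the last entry of $\sigma$ or $\tau$ changes sign. So $m$ does not depend on
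the choice of constituents.

By \cite[Thm.~2.9]{KP1}, the space in question consists of the
$O(n-1)\times O(1)$-invariant elements of
\[
\mathcal H=\Hom_{\g'}\bigl(U(\g')\otimes_{U(\mathfrak p')}(W^\vee\boxtimes\C_{-\nu}),\
U(\g)\otimes_{U(\mathfrak p)}(V^\vee\boxtimes\C_{-\lambda})\bigr).
\]
These elements are homogeneous polynomials of degree $\nu-\lambda$, and
$-1\in O(1)$ acts on $\n_-$ by $-1$. This gives the conditions on $\nu-\lambda$.
Assuming them, we must count the invariants in $\mathcal H$ of the reflection
$\kappa\in O(n-1)$ in the coordinate $x_{n-1}$.

At most one of $V|_{SO(n)}$ and $W|_{SO(n-1)}$ is reducible. If one is, then
$\mathcal H$ is the sum of two subspaces of dimension $m$, which $\kappa$
interchanges. The invariants then have dimension $m$. From now on we assume that
both restrictions are irreducible, so that $\dim\mathcal H=m$.

Suppose that $m=2$. If $n$ is odd, then $\tau_r=0$, and the two parameters
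$\eta^\flat$ differ only in the sign of their last entry. If $n$ is even, then
$\sigma_r=0$, and the same is true of $\xi^\pm$. In either case $\kappa$
interchanges the two parameters, and hence the two lines spanned by the basis of
Theorem \ref{basis}. So the invariants form a line, whatever the signs of $V$ and
$W$.

Suppose that $m=1$ and (R) holds. The recursion \eqref{rec} is
$O(n-1)$-equivariant, so $\D_{\xi,\eta}$ is invariant exactly when $u_0$ is. By the
branching law for $O(n)\downarrow O(n-1)$, this happens exactly when $V$ and $W$
have the same sign.

Finally, suppose that $m=1$ and (S) holds. Then $\ell(\xi)\ne r'$, and
$\mathcal H$ is spanned by $d'\circ\D_{\xi,\eta^\flat}$. Let $U$ be the
$SO(n-1)$-module of $\eta^\flat$. If $n$ is odd, then $\eta_r=0$, and
$\eta^\flat_r=0$ as well by \eqref{first}. So for either parity of $n$ we can
extend $U$ to $O(n-1)$ with the same sign as $V$. The operator
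$\D_{\xi,\eta^\flat}$ is then invariant, by the preceding paragraph.

Use the standard Cartan subalgebra of $\so(n-1)$, for which $\kappa$ acts on the
highest weight vectors of $U^\vee$ and $W^\vee$ by the signs of $U$ and $W$. The
symbol of $d'$ embeds $W^\vee$ in $S^s(\C^{n-1})\otimes U^\vee$. The image of the
highest weight vector has a nonzero component $f\otimes v$, where $v$ is the
highest weight vector of $U^\vee$. By Section \ref{sec:structure}, $f$ has weight
$\pm se_i$, so it is a multiple of $(\zeta_{2i-1}\pm\sqrt{-1}\,\zeta_{2i})^s$. Here
$2i<n-1$, because for odd $n$ both highest weights have last entry zero. Thus
$\kappa$ fixes $f$. Hence $d'$ is invariant exactly when $W$ has the sign of $U$,
which is the sign of $V$. This completes the proof of Theorem \ref{disc}. \qed

\end{document}
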